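# Koksma's theorem for ergodic measures of positive dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mu$ be the projection of an ergodic shift-invariant measure to a self-conformal subset of the line, with arbitrary overlaps. We prove that if $\dim\mu>0$, then $(x^n)$ is uniformly distributed modulo one for $\mu$-almost every $x>1$. No independence or mixing is assumed, and the result extends to a general class of nonlinear sequences. For Gibbs measures we also prove the exact law of the iterated logarithm for the discrepancy of $(x^n)$, and that its correlations of all orders are Poissonian.

## 1. Introduction

Write $e(t)=e^{2\pi it}$, and abbreviate "uniformly distributed modulo one" to u.d. The discrepancy of a real sequence is
$$D_N(x_n)=\sup_Q\Big|\frac1N\#\{n\le N:\{x_n\}\in Q\}-|Q|\Big|,$$
where $Q$ ranges over subintervals of $[0,1)$. The sequence has *Poissonian correlations of order $k$* if, for every $F\in C_c^\infty(\mathbb R^{k-1})$,
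$$R_{k,N}(F):=\frac1N\sum_{\substack{n_1,\dots,n_k\le N\\ \text{distinct}}}\ \sum_{l\in\mathbb Z^{k-1}}F\big(N(x_{n_i}-x_{n_{i+1}}+l_i)_{i<k}\big)\longrightarrow\int F .$$

### Previous results

Koksma [Ko] proved that $(x^n)$ is u.d. for Lebesgue-a.e. $x>1$. Still for Lebesgue measure, Aistleitner [A] proved the exact law of the iterated logarithm for $D_N(x^n)$. Aistleitner, Baker, Technau and Yesha [ABTY] proved Poissonian correlations of all orders.

Baker [B] considered self-similar measures on $[1,\infty)$ that are equicontractive, satisfy the convex strong separation condition, and have dimension greater than $1/2$. He proved that $(f_n(x))$ is a.e. u.d. if the $f_n$ are $C^3$ and, for $m<n$, the difference $g=f_n-f_m$ satisfies
$$|g'(x)|\le C_1n^{C_2}x^{n-1},\qquad |g''(x)|\ge C_3x^{n-2}\ \ (n\text{ large}),\qquad g'''\text{ does not change sign}.\tag{B}$$

He conjectured that $(x^n)$ is a.e. u.d. for every non-atomic self-similar measure on $[1,\infty)$. Algom, Chang, M. Wu and Y.-L. Wu [ACWW] proved this, together with Poissonian correlations of all orders. Theirs is the strongest result on $(x^n)$ for fractal measures known to me. (I have not been able to consult the very recent preprint arXiv:2612.01574 on exponential sequences.)

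There are related results on normal numbers. Nonlinear images of self-similar measures have polynomial Fourier decay [ACWW, BB], so their typical points are normal. For an ergodic $\times b$-invariant measure of positive entropy, Hochman and Shmerkin [HS] proved normality of typical points of smooth images in bases multiplicatively independent of $b$.

### Setting

Let $I$ be a compact interval. Let $\{\varphi_a\}_{a\in\mathcal A}$ be a finite family of $C^{1+\alpha}$ maps $I\to I$, where $0<\alpha\le1$, with $0<|\varphi_a'|<1$. No separation condition is imposed. For a word $w=w_1\dots w_k$ put $\varphi_w=\varphi_{w_1}\circ\dots\circ\varphi_{w_k}$ and $I_w=\varphi_w(I)$.

Let $\sigma$ be the left shift on $\Omega=\mathcal A^{\mathbb Z}$, and let $[w]=\{\omega:\omega_1\dots\omega_k=w\}$. Let $\pi(\omega)$ be the unique point of $\bigcap_k I_{\omega_1\dots\omega_k}$. We assume that $\pi(\Omega)$ is not a single point.

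Throughout, $\nu$ is an ergodic $\sigma$-invariant probability measure, $\mu=\pi\nu$, and
$$\dim\mu=\operatorname*{ess\,inf}_{x\sim\mu}\ \liminf_{r\to0}\frac{\log\mu(B(x,r))}{\log r}.$$

Call $\nu$ *uniformly positive* if there is $c>0$ with $\nu[wa]\ge c\,\nu[w]$ for all words $w$ and letters $a$. Call $\nu$ *Gibbs* if all cylinders have positive measure and, for some $C$ and $\vartheta\in(0,1)$,
$$\Big|\log\frac{\nu[uwv]\,\nu[w]}{\nu[uw]\,\nu[wv]}\Big|\le C\vartheta^{|w|}\quad\text{for all (possibly empty) words }u,w,v.\tag{1}$$
Bernoulli measures and equilibrium states of Hölder potentials satisfy (1). So every non-atomic self-similar or self-conformal measure is the projection of a Gibbs measure. Gibbs measures are uniformly positive, and uniform positivity implies $\dim\mu>0$ (Lemma 4).

### New results

**Theorem 1.** *Suppose $\dim\mu>0$. Let $J$ be a compact interval and $f_n\in C^2(J)$. Suppose there are $C,c>0$ and $n_0$ such that on $J$, for all $n>m\ge n_0$,*
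$$0<|f_m'|\le e^{Cm},\qquad |f_m''|\le m^C|f_m'|,\qquad |f_n'|\ge n^{-C}e^{c(n-m)}|f_m'|.\tag{G}$$
*Suppose also that one of the following holds.*

(a) *The maps $\varphi_a$ are affine, and $|f_n''/f_n'|\ge n^{-C}$ on $J$ for all $n\ge n_0$.*

(b) *$|f_n''/f_n'-f_m''/f_m'|\ge n^{-C}$ on $J$ for all $n>m\ge n_0$.*

*Then $(f_n(x))$ is u.d. for $\mu$-a.e. $x\in J$. If $\nu$ is uniformly positive, then $D_N(f_n(x))=O_x(N^{-1/2}\log^5N)$ for $\mu$-a.e. $x\in J$.*

**Corollary 2.** *Suppose $\dim\mu>0$.*

(i) *Let $\lambda\ne0$. For $\mu$-a.e. $x>1$ and every $d\ge1$, the sequence $(\lambda x^n,\dots,\lambda x^{n+d-1})_{n\geq 1}$ is equidistributed in $\mathbb R^d/\mathbb Z^d$.*

(ii) *Suppose the $\varphi_a$ are affine and $(f_n)$ satisfies (B) on a compact interval in $[1,\infty)$. Then $(f_n(x))$ is u.d. for $\mu$-a.e. $x$ in that interval.*

(iii) *Suppose the $\varphi_a$ are affine, $g\in C^2(I)$, $0<a_n\le e^{Cn}$ and $\inf a_{n+1}/a_n>1$. Then $(a_ng(x))$ is u.d. for $\mu$-a.e. $x$ with $g''(x)\neq0$.*

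For example, let $x\in[0,1]$ be typical for any ergodic $\times b$-invariant measure of positive entropy. Then $((1+x)^n)$ is u.d., and $x^2$ is normal in every base, including base $b$.

**Theorem 3.** *Let $\nu$ be Gibbs and $\lambda\neq0$. For $\mu$-a.e. $x>1$,*
$$\limsup_{N\to\infty}\frac{\sqrt N\,D_N(\lambda x^n)}{\sqrt{\log\log N}}=\frac1{\sqrt2},$$
*and $(\lambda x^n)$ has Poissonian correlations of all orders $k\ge2$.*

These results go beyond earlier work in three ways.

- Corollary 2(ii) removes equicontractivity, separation and independence of the digits from Baker's main theorem, and lowers the dimension threshold from $1/2$ to $0$.
- Corollary 2(i) extends the equidistribution theorem of [ACWW] from Bernoulli measures on affine systems to all ergodic measures of positive dimension on $C^{1+\alpha}$ systems. Theorem 3 extends their correlation theorem to Gibbs measures on such systems.
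- Theorem 3 determines the exact size of the discrepancy. To my knowledge this is new even for the natural measure on a translate of the middle third Cantor set.

Section 8 shows that in Theorem 1 positive dimension cannot be weakened to non-atomicity.

### Method and credit

To study the first $N$ terms, write $x=\varphi_u(y)$, where $u$ consists of the first $T\approx\log^2N$ symbols of $x$. For fixed $u$, a martingale argument in $y$ replaces each term of a Weyl sum by a Fourier coefficient of a conditional law of $y$. The failure probability is so small that this can be done for all $u$ at once. This is why no independence between $u$ and $y$ is needed.

The Fourier coefficients are small outside a sparse set of frequencies that depends only on $y$. Positive dimension makes $x$ unpredictable given $y$, and nonlinearity then forces the relevant frequencies to miss the sparse set.

Several ingredients come from earlier work.

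- The use of martingale differences comes from [HS, H2].
- Linearising the phase and avoiding sparse bad frequencies goes back to Kaufman [Ka]; see also [ACWW, BB, BKS].
- Lemma 7 is a variant of the flattening theorems of Rossi–Shmerkin [RS] and Khalil [Kh]. We prove it directly. The use of Berry–Esseen for repeated convolutions is borrowed from Hochman [H1].
- The blocking and chaining in Section 6 follow the classical scheme for lacunary sequences, as in [A].

Besides textbook results, we use the Erdős–Turán–Koksma inequality in the following form. For a probability measure $\tau$ on $\mathbb R^d/\mathbb Z^d$, a box $Q$ and an integer $H\ge2$,
$$\big|\tau(Q)-|Q|\big|\ll_d H^{-1}+(\log H)^d\max_{0<\|h\|_\infty\le H}|\hat\tau(h)|.\tag{2}$$

## 2. Consequences of positive dimension

Put $X=\pi(\omega)$. Expectations refer to $\nu$ until Section 5. Null cylinders are ignored and balls are closed. Let $\rho=\max_a\|\varphi_a'\|_\infty<1$. The chain rule gives the bounded distortion estimate
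$$\big|\log|\varphi_w'(y)|-\log|\varphi_w'(z)|\big|\ll|y-z|^\alpha,\tag{3}$$
uniformly in $w$. In particular $|\varphi_w'|\asymp|I_w|\asymp|I_{wa}|$.

For $j\ge0$, let $\mathcal F_j$ be generated by the finite partition into cylinders $[w]$, where $w$ is the shortest prefix of $\omega_1\omega_2\dots$ with $|I_w|\le2^{-j}$. These $\sigma$-algebras increase with $j$. Their atoms satisfy $|I_w|\asymp2^{-j}$ and $|w|+1\asymp j+1$.

Say that the scale $j$ is *$\delta$-thin at $\omega$* if
$$\operatorname{Var}(X\mid\mathcal F_j)(\omega)<\delta4^{-j}.$$
Let $v(w)$ be the variance of $\pi(\sigma^{|w|}\omega)$ conditioned on $[w]$. We have $\operatorname{Var}Z=\frac12\mathbb E(Z-Z')^2$ for an independent copy $Z'$ of $Z$. Hence (3) gives
$$\operatorname{Var}(X\mid[w])\gg|I_w|^2v(w).\tag{4}$$

**Lemma 4.** *Let $\nu$ be uniformly positive. Then for some $\delta>0$ no scale is ever $\delta$-thin. Moreover $\mu(B(x,r))\ll r^s$ for some $s>0$, uniformly in $x$ and $r$.*

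*Proof.* Since $\pi(\Omega)$ is not a point, there are two words whose intervals are disjoint. Each of them follows any given $w$ with conditional probability $\gg1$. So $v(w)\gg1$, and (4) gives the first claim.

Choose $q$ with $16\cdot4^{-q}\le\delta$. Suppose that, on an atom of $\mathcal F_j$, an interval of length $4\cdot2^{-j-q}$ contains $X$ with conditional probability $1-\gamma$. Then $\delta\le\frac12(16\cdot4^{-q}+2\gamma)$, so $\gamma\ge\delta/2$.

Let $A_i$ be the event that the atom $[w]$ of $\mathcal F_{qi}$ containing $\omega$ satisfies $I_w\cap B(x,2^{-qi})\ne\emptyset$. Then
$$A_{i+1}\subset A_i\cap\{|X-x|\le2\cdot2^{-qi-q}\}.$$
Hence $\mu(B(x,2^{-qi}))\le\nu(A_i)\le(1-\delta/2)^i$. ∎

The next lemma says that $X$ cannot be located from the symbols after time $T$, nor from the past.

**Lemma 5.** *Let $\dim\mu>0$ and $\theta>0$. There are $\kappa\in(0,1)$ and events $G_T$, with almost every $\omega$ lying in $G_T$ for all large $T$, such that the following holds for large $T$.*

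*Let $\mathcal S$ be the $\sigma$-algebra generated by $(\omega_i)_{i>T}$, or the one generated by $(\omega_i)_{i\le0}$. Let $\Gamma$ be a union of at most $2^{\kappa T}$ intervals of length $2^{-\theta T}$ with $\mathcal S$-measurable endpoints. Then*
$$\nu(G_T\cap\{X\in\Gamma\})\le2^{-\kappa T}.$$
*If $\nu$ is Gibbs, we may take $G_T=\Omega$.*

*Proof.* We may decrease $\theta$, so assume $\theta<1$ and $\rho<2^{-\theta}$. Put $r=2^{-\theta T}$. Choose $0<s<\min(1,\dim\mu)$ and let $\kappa=s\theta/3$.

For $u\in\mathcal A^T$ write $p_{\mathcal S}(u)=\nu([u]\mid\mathcal S)$. For the two choices of $\mathcal S$, the number $p_{\mathcal S}(\omega_1\dots\omega_T)$ equals, respectively,
$$\prod_{i=1}^T\nu(\omega_i\mid\omega_{i+1},\omega_{i+2},\dots)\qquad\text{and}\qquad\prod_{i=1}^T\nu(\omega_i\mid\omega_{i-1},\omega_{i-2},\dots).$$
By Birkhoff's theorem, both products are almost surely $e^{-Th(\nu)+o(T)}$, where $h(\nu)$ is the entropy. By the Shannon–McMillan–Breiman theorem, so is $\nu[\omega_1\dots\omega_T]$. Thus almost every $\omega$ eventually lies in
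$$G_T=\big\{p_{\mathcal S}(\omega_1\dots\omega_T)\le2^{\kappa T}\nu[\omega_1\dots\omega_T]\text{ for both }\mathcal S\big\}\cap\big\{\mu(B(X,2r))\le r^s\big\}.$$
If $\nu$ is Gibbs, then $p_{\mathcal S}(u)\ll\nu[u]$ by (1) with $w$ empty. If we take $s$ below the exponent of Lemma 4, then $G_T$ has full measure for large $T$.

Let $Q$ be one of the intervals of $\Gamma$, and let $3Q$ be its closed concentric triple. If $\omega\in G_T$ and $X\in Q$, then $I_{\omega_1\dots\omega_T}\subset3Q\subset B(X,2r)$, so $\mu(3Q)\le r^s$. Therefore
$$\nu(G_T\cap\{X\in Q\}\mid\mathcal S)\le\mathbf 1_{\mu(3Q)\le r^s}\sum_{u:\,I_u\subset3Q}2^{\kappa T}\nu[u]\le2^{\kappa T}r^s=2^{-2\kappa T}.$$
Sum over $Q$ and take expectations. ∎

**Lemma 6.** *If $\dim\mu>0$, then almost surely*
$$\lim_{\delta\to0}\ \limsup_{M\to\infty}\ \max_{0\le T\le M}\frac1M\#\{j\le M: j\text{ is }\delta\text{-thin at }\sigma^T\omega\}=0.$$

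*Proof.* Let
$$v_k=\operatorname{Var}(X\mid\omega_{-k+1},\dots,\omega_0)=v(\omega_{-k+1}\dots\omega_0).$$
By martingale convergence, $v_k\to v_\infty=\operatorname{Var}(X\mid(\omega_i)_{i\le0})$ almost surely.

Apply Lemma 5 with $\Gamma$ a single interval containing $\bar X=\mathbb E[X\mid(\omega_i)_{i\le0}]$. Letting $T\to\infty$ gives $\nu(X=\bar X)=0$, so $v_\infty>0$ almost surely. Also $v_k\ge\mathbb E[v_\infty\mid\omega_{-k+1},\dots,\omega_0]>0$ for each $k$. Hence $v_*=\inf_{k\ge0}v_k$ is almost surely positive.

Suppose $j\le M$ is $\delta$-thin at $\sigma^T\omega$, and let $[w]$ be the atom of $\mathcal F_j$ containing $\sigma^T\omega$. By (4),
$$v_*(\sigma^{T+|w|}\omega)\le v(w)\le C\delta.$$
We have $T+|w|\le CM$, and each value of $|w|$ arises from $O(1)$ values of $j$. By Birkhoff's theorem the limsup is therefore $O(\nu(v_*\le C\delta))$, which tends to $0$ with $\delta$. ∎

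## 3. Conditional Fourier coefficients

Fix $0<\varepsilon<1/10$ and $\delta>0$. Constants in this section may depend on both. Given $T$, let $W_j$ be the event that at most $\varepsilon T$ of the scales $j,\dots,j+T-1$ are $\delta$-thin. It belongs to $\mathcal F_{j+T}$.

For an atom $[w]$ of $\mathcal F_j$, define a measure of mass at most one by
$$\beta(\cdot)=\nu\big(W_j\cap\{2^jX\in\cdot\}\mid[w]\big).$$
It is supported in an interval of length one.

**Lemma 7.** *There is $k=k(\varepsilon,\delta)$ such that*
$$\beta^{*k}(B(x,2^{-T}))\ll2^{-(1-4\varepsilon)T},$$
*uniformly in $x,T,j,w$.*

*Proof.* Let $q$ be a large integer, to be fixed below, and let $k=4^q$. Take $k$ independent copies of $\omega$ conditioned on $[w]$. Let $S$ be the sum of the $k$ copies of $2^jX$. We must bound the probability of the event $\mathcal W$ that all copies lie in $W_j$ and $|S-x|\le2^{-T}$.

Let $\mathcal G_i$ be the product of the $k$ copies of $\mathcal F_{j+i}$, and put
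$$S_i=\mathbb E[S\mid\mathcal G_i],\qquad A_i=2^{i-q}|S_{i+q}-S_i|,\qquad H_i=2^{i-q}|S_i-x|.$$
Call $i$ *rich* if the scale $j+i$ is not thin for at least half of the copies. This event belongs to $\mathcal G_i$.

*One step.* Given $\mathcal G_i$, the variable $2^i(S_{i+q}-S_i)$ is a sum of $k$ independent centred variables of modulus at most $1$. Since $2^q=\sqrt k$, Hoeffding's lemma gives
$$\mathbb E[e^{tA_i}\mid\mathcal G_i]\le2e^{t^2/2}.$$
A copy for which $j+i$ is not thin contributes variance at least $\delta-4^{-q}\ge\delta/2$. So if $i$ is rich, the total variance is at least $k\delta/4$. By the Berry–Esseen theorem, the sum then lies in any given unit interval with conditional probability $O(\delta^{-1/2}2^{-q})$. Since $H_{i+q}=2^i|S_{i+q}-x|$, this gives
$$\mathbb E[e^{-H_{i+q}}\mid\mathcal G_i]=O(\delta^{-1/2}2^{-q})\quad\text{if }i\text{ is rich}.$$
Hölder's inequality with exponents $1/\varepsilon$ and $1/(1-\varepsilon)$ now yields, for every $i$,
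$$\mathbb E[e^{2A_i-H_{i+q}}\mid\mathcal G_i]\le M\,2^{-(1-\varepsilon)q\mathbf 1_{i\text{ rich}}},$$
where $M=M(\varepsilon,\delta)$ does not depend on $q$. Fix $q$ so large that $M\le2^{\varepsilon q}$.

For each residue class $\Lambda$ modulo $q$ in $\{0,\dots,T-1\}$, put
$$\Pi_\Lambda=\prod_{i\in\Lambda}e^{2A_i-H_{i+q}}\,2^{-\varepsilon q+(1-\varepsilon)q\mathbf 1_{i\text{ rich}}}.$$
The factor indexed by $i$ is $\mathcal G_{i+q}$-measurable. Successive conditioning therefore gives $\mathbb E\,\Pi_\Lambda\le1$.

*A lower bound on $\mathcal W$.* On $\mathcal W$, at most $2\varepsilon T$ indices $i<T$ fail to be rich. So some class $\Lambda$ contains at least $(1-2\varepsilon)T/q$ rich indices. For the last element $i$ of $\Lambda$,
$$H_{i+q}\le2^i(k2^{-i-q}+2^{-T})\le2^q+1.$$
For every $i$ we have $H_i\le A_i+\frac12H_{i+q}$. Summing over $\Lambda$ gives
$$\sum_{i\in\Lambda}H_{i+q}\le2\sum_{i\in\Lambda}A_i+2(2^q+1).$$
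Hence $\Pi_\Lambda\gg2^{-\varepsilon T+(1-\varepsilon)(1-2\varepsilon)T}\ge2^{(1-4\varepsilon)T}$. Markov's inequality, summed over the $q$ classes, completes the proof. ∎

**Lemma 8.** *There is $\eta\in(0,1)$ with the following property. For large $T$ and every $j\geq0$, there is a set $E_j(\omega)\subset\mathbb R$ that depends only on the $\mathcal F_j$-atom of $\omega$ and is a union of at most $2^{7\varepsilon T}$ unit intervals, such that the following holds. Suppose $j\ge T^{3/2}$ and $\Psi\in C^1(I)$ satisfies*
$$|\Psi'|\le2^{j+(1+\varepsilon)T},\qquad|\Psi'(y)-\Psi'(z)|\le2^{j+2T}|y-z|^\alpha.\tag{5}$$
*Then*
$$2^{-j}\Psi'(\pi\omega)\notin E_j(\omega)\ \Longrightarrow\ \big|\mathbb E[\mathbf 1_{W_j}e(\Psi(X))\mid\mathcal F_j](\omega)\big|\le2\cdot2^{-\eta T}.$$

*Proof.* Fix an atom. Write $\hat\beta(\xi)=\int e(\xi z)\,d\beta(z)$ and $R=2^{(1+\varepsilon)T}$.

Convolve $\beta^{*k}$ with the uniform probability density on $[-1/(8R),1/(8R)]$. The result has $L^1$ norm at most $1$. By Lemma 7 it has $L^\infty$ norm $O(2^{5\varepsilon T})$. The Fourier transform of the uniform density is at least $2/\pi$ on $[-2R,2R]$, so Plancherel's theorem gives
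$$\int_{-2R}^{2R}|\hat\beta|^{2k}\ll2^{5\varepsilon T}.$$

Put $\eta=\varepsilon/(2k+1)$. Let $E_j$ be the union of the intervals $[m,m+1]$, $m\in\mathbb Z$, that contain some $\xi$ with $|\xi|\le R$ and $|\hat\beta(\xi)|>2^{-\eta T}$. Since $|\hat\beta|$ is $2\pi$-Lipschitz, each such interval contributes $\gg2^{-(2k+1)\eta T}=2^{-\varepsilon T}$ to the integral. So there are $O(2^{6\varepsilon T})$ of them.

Finally let $y=\pi\omega$. On the atom of $\omega$,
$$\Psi(X)=\Psi(y)+\Psi'(y)(X-y)+O(2^{2T-\alpha j}).$$
Thus the conditional expectation has modulus $|\hat\beta(2^{-j}\Psi'(y))|+O(2^{2T-\alpha j})$. The error is at most $2^{-\eta T}$ for large $T$. ∎

From now on $N$ is large, and
$$T=\lfloor\log^2N\rfloor,\qquad\mathcal N=\{n:T^2\le n\le N\}.$$
Every fixed power of $N$ is $2^{o(T)}$. Define
$$\mathcal E(\omega)=\{\log|2^j\xi|:\ 0\le j\le N^2,\ \xi\in E_j(\omega),\ |\xi|\ge2^{T/2}\}.$$
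This set depends on finitely many of $\omega_1,\omega_2,\dots$, and
$$\mathcal E(\omega)\text{ is covered by at most }2^{8\varepsilon T}\text{ intervals of length }2^{-T/2}.\tag{6}$$

## 4. Proofs of Theorem 1 and Corollary 2

Take $\kappa$ from Lemma 5 with $\theta=1/3$. Put $\varepsilon=\kappa/17$ and fix $\delta>0$.

**Step 1: choice of scales.** For $u\in\mathcal A^T$ with $I_u\subset J$, and for $n\in\mathcal N$, put
$$L_n=\sup_I|(f_n\circ\varphi_u)'|,\qquad j_n=j_n(u)=\lfloor\log_2L_n\rfloor-T.$$
By (G) and (3), the function $\log|(f_n\circ\varphi_u)'|$ has $\alpha$-Hölder constant $O(N^C\rho^T+1)=O(1)$. Hence
$$|(f_n\circ\varphi_u)'|\asymp L_n\asymp2^{j_n+T}\quad\text{on }I.\tag{7}$$
It follows also that $\Psi=hf_n\circ\varphi_u$ satisfies (5) with $j=j_n$, for all integers $1\le h\le N$.

By (G), we have $T^2\ll j_n\ll N$, and $L_n\ge N^{-C}e^{c(n-m)}L_m$ for $n>m$. Consequently, uniformly in $u$ and $j$,
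$$\#\{n\in\mathcal N:|j_n-j|\le2T\}\ll T.\tag{8}$$

**Step 2: a martingale estimate for all prefixes.** For fixed $u$ and $h$ define
$$Z_n=\mathbf 1_{W_{j_n}}e\big(hf_n(\varphi_u(X))\big),\qquad M_{u,h}=\sum_{n\in\mathcal N}\big(\mathbb E[Z_n\mid\mathcal F_{j_n+2T}]-\mathbb E[Z_n\mid\mathcal F_{j_n}]\big).$$
By (7),
$$|Z_n-\mathbb E[Z_n\mid\mathcal F_{j_n+2T}]|\ll N2^{-T}.$$
We can write $M_{u,h}=\sum_jd_j$, where
$$d_j=\sum_{n:\ j_n<j\le j_n+2T}\big(\mathbb E[Z_n\mid\mathcal F_j]-\mathbb E[Z_n\mid\mathcal F_{j-1}]\big).$$
These are $O(N)$ martingale differences, each of size $O(T)$ by (8). Azuma's inequality gives
$$\nu(|M_{u,h}|>T^2\sqrt N)\le4e^{-c'T^2}$$
for some $c'>0$.

There are at most $N|\mathcal A|^T$ pairs $(u,h)$, and $\omega'=\sigma^T\omega$ has law $\nu$. By the Borel–Cantelli lemma, almost surely for all large $N$,
$$|M_{u,h}(\omega')|\le T^2\sqrt N\quad\text{for all }u\text{ and }h.\tag{9}$$

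Now take $u=\omega_1\dots\omega_T$ and $Y=\pi\omega'$, so that $X=\varphi_u(Y)$. Since $\mu$ has no atoms, we may assume that $X$ is interior to $J$. Then $I_u\subset J$ for large $N$. Call $n\in\mathcal N$ *resonant for $h$* if
$$2^{-j_n}h(f_n\circ\varphi_u)'(Y)\in E_{j_n}(\omega').$$
We have $Z_n(\omega')=\mathbf 1_{W_{j_n}}(\omega')\,e(hf_n(X))$. So (9) and Lemma 8 give, for large $N$ and all $1\le h\le N$,
$$\Big|\sum_{n\le N}e(hf_n(X))\Big|\le2T^2\sqrt N+\#\{n\in\mathcal N:\omega'\notin W_{j_n}\}+\#\{n\text{ resonant for }h\}.\tag{10}$$

**Step 3: at most one index is resonant.** If $n$ is resonant for $h$, then by (7),
$$\log|f_n'(X)|+\log|h\varphi_u'(Y)|\in\mathcal E(\omega').\tag{11}$$

In case (a), the second term in (11) belongs to a deterministic set of at most $N(T+1)^{|\mathcal A|}$ numbers. The function $\log|f_n'|$ is monotone on $J$, with derivative of modulus at least $N^{-C}$. By (6), the existence of a resonant pair $(n,h)$ therefore places $X$ in one of $2^{8\varepsilon T+o(T)}$ intervals of length $N^C2^{-T/2}$. These intervals are determined by $(\omega_i)_{i>T}$.

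In case (b), suppose $m<n$ are both resonant for the same $h$. Subtracting the two instances of (11) cancels the derivative of $\varphi_u$:
$$\log|f_n'(X)/f_m'(X)|\in\mathcal E(\omega')-\mathcal E(\omega').$$
The function $\log|f_n'/f_m'|$ is monotone on $J$, with derivative of modulus at least $N^{-C}$. So $X$ lies in one of $2^{16\varepsilon T+o(T)}$ intervals of length $2N^C2^{-T/2}$, again determined by $(\omega_i)_{i>T}$.

In both cases there are at most $2^{\kappa T}$ intervals, each of length at most $2^{-T/3}$. We have $\sum_N2^{-\kappa T}<\infty$. By Lemma 5 and Borel–Cantelli, almost surely for all large $N$, each $h\le N$ has at most one resonant index.

**Step 4: conclusion.** Each $n$ with $\omega'\notin W_{j_n}$ accounts for more than $\varepsilon T$ thin scales. By (8), each scale is counted $O(T)$ times. So (10) gives, almost surely for large $N$,
$$\max_{1\le h\le N}\Big|\sum_{n\le N}e(hf_n(X))\Big|\le3T^2\sqrt N+C'\,\#\{j\le C'N:j\text{ is }\delta\text{-thin at }\sigma^T\omega\},$$
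where $C'$ does not depend on $\delta$.

Divide by $N$, let $N\to\infty$, and then let $\delta\to0$ along a sequence. Lemma 6 and Weyl's criterion give uniform distribution.

If $\nu$ is uniformly positive, take $\delta$ from Lemma 4. The last term then vanishes, and (2) with $H=N$ gives $D_N\ll N^{-1/2}T^2\log N$. This proves Theorem 1. ∎

**Proof of Corollary 2.** Since $\mu$ has no atoms, it suffices in each part to cover all but countably many of the relevant points by countably many intervals $J$ on which Theorem 1 applies.

(i) By Weyl's criterion it suffices to treat $f_n=\lambda x^nP(x)$ for each nonzero $P\in\mathbb Z[x]$. On a compact interval $J\subset(1,\infty)$ containing no zero of $P$, for large $n$,
$$|f_n'|\asymp nx^n,\qquad\frac{f_n''}{f_n'}=\frac{n-1}x+\frac{P'}P+O(1/n).$$
So (G) and (b) hold.

(ii) Let $J$ be a compact subinterval of the interior, and let $g=f_n-f_1$ with $n$ large. By (B), $g''$ has constant sign and $|g''|$ is monotone. So for $x\in J$ and a suitable choice of sign,
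$$|g''(x)|\le n|g'(x\pm1/n)-g'(x)|\ll n^{C_2+1}x^n.$$
Let $d=K(\log n)/n$, with $K$ a large constant. Then $|g'(x-d)|=o(x^n/n)$ by (B), while
$$|g'(x)-g'(x-d)|\ge\int_{x-1/n}^x|g''|\gg x^n/n.$$
Hence $|g'(x)|\gg x^n/n$. The functions $f_1'$ and $f_1''$ are bounded, and $\min J>1$. So both $|f_n'(x)|$ and $|f_n''(x)|$ lie between $n^{-C}x^n$ and $n^Cx^n$ on $J$. This gives (G) and (a).

(iii) Conditions (G) and (a) hold on every compact interval where $g'g''\ne0$. The points where $g'=0$ and $g''\ne0$ are isolated, hence countable. ∎

## 5. Approximate independence for Gibbs measures

In Sections 5–7, $\nu$ is Gibbs. Fix a word $w_0$ with $J=I_{w_0}\subset(1,\infty)$. Countably many such cylinders cover $\{X>1\}$, so it suffices to prove Theorem 3 under $\mathbb P=\nu(\cdot\mid[w_0])$. Expectations now refer to $\mathbb P$.

The functions $f_n=\lambda x^n$ satisfy (G) on $J$. Define $j_n(u)$ as in Step 1; it is nondecreasing in $n$. For $n\in\mathcal N$, let $\mathcal K_n$ be generated by the cylinders $[uw]$, where $u\in\mathcal A^T$ extends $w_0$ and $[w]$ is an atom of $\mathcal F_{j_n(u)}$. For fixed $N$, these $\sigma$-algebras increase with $n$.

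Fix $K\ge2$. Let $\mathcal P_n$ be the set of integer polynomials of degree exactly $n$ with at most $K$ nonzero coefficients, each of modulus at most $N^2$.

**Proposition 9.** *There is $\gamma>0$ such that, for large $N$, there are events $B_n\in\mathcal K_n$, $n\in\mathcal N$, with the following properties.*

(i) *Outside $B_n$, we have $|\mathbb E[e(\lambda P(X))\mid\mathcal K_n]|\le2^{-\gamma T}$ for all $P\in\mathcal P_n$.*

(ii) *The probability that two or more of the $B_n$ occur is at most $2^{-\gamma T}$.*

We need a sublevel estimate that is uniform in the degree.

**Lemma 10.** *Let $S$ be a real polynomial with at most $p+1$ terms, where $p\ge1$, and with leading coefficient of modulus at least $1$. For $0<\tau\le4^{-p}$, the set $\{x\in J:|S(x)|\le\tau x^{\deg S}\}$ is covered by $O_p(1)$ intervals of length $O_{p,J}(\tau^{1/p})$.*

*Proof.* Divide $S(e^s)$ by its leading term. This gives $g(s)=1+\sum_{i=1}^pc_ie^{-a_is}$, with distinct integers $a_i\ge1$ and possibly some $c_i=0$. By Descartes' rule of signs, each of $g\pm\tau$ has at most $p$ real zeros. So $\{|g|\le\tau\}$ is a union of $O_p(1)$ intervals.

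Suppose one of them contains $[s,s+pd]$. Let $\Theta g(t)=g(t+d)$. The operator $\prod_i(\Theta-e^{-a_id})$ annihilates every nonconstant term of $g$. Applying it and evaluating at $s$ gives
$$(1-e^{-d})^p\le\prod_i(1-e^{-a_id})\le2^p\tau.$$
Hence $d\le4\tau^{1/p}$. ∎

*Proof of Proposition 9.* Take $\kappa$ from Lemma 5 with $\theta=1/(7K)$, and put $\varepsilon=\kappa/17$. Take $\delta$ from Lemma 4, so that $W_j=\Omega$ for every $j$. With $\eta$ from Lemma 8, define
$$B_n=\Big\{\max_{P\in\mathcal P_n}|\mathbb E[e(\lambda P(X))\mid\mathcal K_n]|>3\cdot2^{-\eta T}\Big\}.$$
Then (i) holds for any $\gamma<\eta$.

Use $u$, $\omega'$ and $Y$ as in Step 2. For $P\in\mathcal P_n$ we have $|\lambda P'|+|\lambda P''|\ll N^3|f_n'|$ on $J$. With (3) and (7), this shows that $\Psi=\lambda P\circ\varphi_u$ satisfies (5) with $j=j_n$.

Let $[uw]$ be an atom of $\mathcal K_n$. By (1), the law of $(\omega_i')_{i\geq1}$ given $[uw]$ has density $1+O(\vartheta^{|w|})$ with respect to $\nu(\cdot\mid[w])$. Here $|w|\gg T^2$, so the error is at most $2^{-\eta T}$. By Lemma 8, on $B_n$ there is therefore some $P\in\mathcal P_n$ with
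$$\xi_P:=2^{-j_n}\lambda P'(X)\varphi_u'(Y)\in E_{j_n}(\omega').$$

Suppose $B_n$ and $B_m$ both occur, with $m<n$. Let $P\in\mathcal P_n$ and $\tilde P\in\mathcal P_m$ be the corresponding polynomials.

If $|\xi_P|<2^{T/2}$, then (7) gives $|P'(X)|\ll N2^{-T/2}X^{n-1}$. The analogous statement holds for $\tilde P$.

Otherwise both frequencies have modulus at least $2^{T/2}$, and
$$\log|P'(X)/\tilde P'(X)|\in\mathcal E(\omega')-\mathcal E(\omega').$$
By (6), there is then a real number $t$, from a list of at most $2\cdot2^{16\varepsilon T}$ numbers determined by $(\omega_i)_{i>T}$, such that
$$|P'(X)-t\tilde P'(X)|\ll2^{-T/2}|P'(X)|\ll N^32^{-T/2}X^{n-1}.$$

In every case $|S(X)|\le2^{-T/3}X^{\deg S}$, where $S$ is $P'$, $\tilde P'$ or $P'-t\tilde P'$. This polynomial has at most $2K$ terms and leading coefficient of modulus at least $1$. It belongs to a list of $N^{O(1)}2^{16\varepsilon T}$ polynomials determined by $(\omega_i)_{i>T}$.

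By Lemma 10 with $p=2K$, the point $X$ lies in one of at most $2^{\kappa T}$ intervals of length $2^{-\theta T}$ determined by $(\omega_i)_{i>T}$. By Lemma 5, this has probability at most $2^{-\kappa T}/\nu[w_0]$. So (ii) holds for any $\gamma<\kappa$. ∎

## 6. The law of the iterated logarithm

We use two results on a real martingale $M_i=\sum_{l\le i}d_l$ with conditional variance $s_i^2=\sum_{l\le i}\mathbb E[d_l^2\mid\mathcal G_{l-1}]$.

- **Stout [S].** Suppose $s_i\to\infty$ and $|d_i|\le K_is_i/\sqrt{\log\log s_i^2}$ for large $i$, where $K_i$ is $\mathcal G_{i-1}$-measurable and $K_i\to0$ almost surely. Then $\limsup|M_i|/\sqrt{2s_i^2\log\log s_i^2}=1$ almost surely.
- **Freedman [F].** Suppose $|d_i|\le b$ for all $i$. Then the probability that $|M_i|\ge a$ and $s_i^2\le v$ for some $i$ is at most $2\exp\big(-a^2/(2v+2ab)\big)$.

**Step 1: a filtration independent of $N$.** For $t\in\mathbb Z$, let $\mathcal H_t$ be generated by the partition of $[w_0]$ into cylinders $[w]$, where $w$ is the shortest prefix satisfying
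$$|w|\ge|w_0|\qquad\text{and}\qquad|I_w|(\max I_w)^t\le1.$$
These $\sigma$-algebras increase with $t$.

Put $\ell_n=\lceil\log^3n\rceil$. On each atom $[w]$ of $\mathcal H_{n+\ell_n}$, let $U_n=\lambda(\max I_w)^n$. Then
$$|U_n-\lambda X^n|\ll n(\min J)^{-\ell_n}\ll n^{-10}.\tag{12}$$
Treating the first $N^{1/4}$ terms trivially, we get $ND_N(U_n)=ND_N(\lambda X^n)+O(N^{1/4})$. So it suffices to study $(U_n)$.

We claim that $\mathcal H_{n-\ell_n}\subset\mathcal K_n$ when $N$ is large and $N/2<n\le N$. Let $[uw]$ be an atom of $\mathcal K_n$, and let $z=\max I_{uw}$. By (3) and (7), $|I_{uw}|z^n\ll2^T$. Hence
$$|I_{uw}|z^{n-\ell_n}\ll2^T(\min J)^{-\ell_n}=o(1),$$
which proves the claim.

Define
$$b_n=\max\big|\mathbb E[e(hU_n+h'U_m)\mid\mathcal H_{n-\ell_n}]\big|,$$
where the maximum is over integers $n/2\le m<n$, $0<|h|\le n$ and $|h'|\le n$. Apply Proposition 9 with $K=2$. By part (i) and (12), for $N/2<n\le N$,
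$$b_n\le\mathbb P(B_n\mid\mathcal H_{n-\ell_n})+O(N^{-2}).$$
By part (ii), $\sum_n\mathbb P(B_n)\le1+N2^{-\gamma T}$. Therefore
$$\sum_{N/2<n\le N}\mathbb E\,b_n\ll1.\tag{13}$$

**Step 2: blocks.** Cut $\mathbb N$ into consecutive blocks, alternately long and short. The $i$th long block has length $\lceil i^{1/8}\rceil$ and the $i$th short block has length $\lceil i^{1/16}\rceil$. Blocks meeting $[1,N]$ have length $O(N^{1/9})$. The short blocks cover $\asymp N^{17/18}$ points of $[1,N]$. We may discard finitely many initial blocks.

Let $(\Delta_i)$ be either the family of long blocks or the family of short blocks. Put $\mathcal G_i=\mathcal H_{t+\ell_t}$, where $t=\max\Delta_i$. For $n\in\Delta_i$, the variable $U_n$ is $\mathcal G_i$-measurable, and $\mathcal G_{i-1}\subset\mathcal H_{n-\ell_n}$. For such $n$ put
$$c_n=(\log n)^2\big(n^{-1}+\mathbb E[b_n\mid\mathcal G_{i-1}]\big).$$
By (13), $\sum_nn^{-1/9}\,\mathbb E\,c_n<\infty$. So almost surely $\sum_{n\le N}c_n=O(N^{1/9})$.

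For an interval $Q\subset[0,1)$ let $\chi_Q(x)=\mathbf 1_Q(\{x\})-|Q|$. Let $m<n$ lie in $\Delta_i$. Apply (2) to the conditional law of $U_n$ with $H=n$, and to that of $(U_n,U_m)$ with $H=m$. Uniformly in $Q$, we obtain
$$\begin{aligned}\mathbb E[\chi_Q(U_n)\mid\mathcal G_{i-1}]&=O(c_n),\\ \mathbb E[\chi_Q(U_n)^2\mid\mathcal G_{i-1}]&=|Q|(1-|Q|)+O(c_n),\\ \mathbb E[\chi_Q(U_n)\chi_Q(U_m)\mid\mathcal G_{i-1}]&=O(c_n+c_m).\end{aligned}$$

Put $S_i=\sum_{n\in\Delta_i}\chi_Q(U_n)$ and $d_i=S_i-\mathbb E[S_i\mid\mathcal G_{i-1}]$. The $d_i$ are martingale differences with $|d_i|\le2|\Delta_i|$. Summing over the blocks contained in $[1,N]$, we get almost surely
$$\sum_i\big|\mathbb E[S_i\mid\mathcal G_{i-1}]\big|=O(N^{1/9}),\qquad\sum_i\mathbb E[d_i^2\mid\mathcal G_{i-1}]=|Q|(1-|Q|)\sum_i|\Delta_i|+O(N^{2/9}).\tag{14}$$
The implied constants are random but do not depend on $Q$.

Apply Stout's theorem to both families. The short blocks contribute $o(\sqrt N)$. So for each fixed $Q$ with $0<|Q|<1$, almost surely
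$$\limsup_{N\to\infty}\frac{|\sum_{n\le N}\chi_Q(U_n)|}{\sqrt{N\log\log N}}=\sqrt{2|Q|(1-|Q|)}.\tag{15}$$
Taking $|Q|=1/2$ gives the lower bound $1/\sqrt2$ in Theorem 3.

**Step 3: uniformity in $Q$.** Let $N=4^p$, and let $Q$ be a dyadic interval of length $2^{-r}$ with $1\le r\le p$. For either family, apply Freedman's inequality to the blocks contained in $[1,N]$, with
$$a=4\cdot2^{-r/4}\sqrt{N\log\log N},\qquad v=2^{1-r}N,\qquad b=O(N^{1/9}).$$
We have $ab/v\ll N^{-1/72}\sqrt{\log\log N}$, so $ab\le v$ for large $N$. The probability bound is then at most $2(\log N)^{-2\cdot2^{r/2}}$. Its sum over all $Q$ and $r$ is $O(p^{-2})$, which is summable in $p$.

By (14), almost surely for large $p$, the conditional variances are at most $v$ for all these $Q$. Hence, almost surely for large $p$, all these $Q$ satisfy
$$\max_{N'\le N}\Big|\sum_{n\le N'}\chi_Q(U_n)\Big|\le8\cdot2^{-r/4}\sqrt{N\log\log N}+O(N^{1/9}).\tag{16}$$

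Fix $r_0$, and let $N/4<N'\le N$. Any interval can be approximated from inside and outside by intervals with endpoints in $2^{-p}\mathbb Z$, at a cost of $O(\sqrt N)$ in the sum of $\chi_Q$. Each approximating interval is a disjoint union of one possibly empty interval with endpoints in $2^{-r_0}\mathbb Z$ and at most two dyadic intervals of each length $2^{-r}$, $r_0<r\le p$.

Use (15) for the finitely many intervals of the first kind, and (16) for the others. This gives
$$\limsup_{N\to\infty}\frac{ND_N(U_n)}{\sqrt{N\log\log N}}\le\frac1{\sqrt2}+O(2^{-r_0/4}),$$
with an absolute implied constant. Letting $r_0\to\infty$ proves the first assertion of Theorem 3. ∎

## 7. Poissonian correlations

Fix $k\ge2$ and a real $F\in C_c^\infty(\mathbb R^{k-1})$.

**Step 1: independent points.** We first check that independent uniform points satisfy
$$\mathbb E\Big(R_{k,N}(F)-\int F\Big)^4\ll N^{-2}.\tag{17}$$
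Write $R_{k,N}(F)=N^{-1}\sum_{\mathbf n}\Phi_{\mathbf n}$, where $\mathbf n$ ranges over $k$-tuples of distinct indices. Each $\Phi_{\mathbf n}$ is bounded and has mean $N^{1-k}\int F$. Thus $\mathbb ER_{k,N}(F)=\int F+O(1/N)$.

Also $\Phi_{\mathbf n}$ vanishes unless its $k$ points lie within $O(1/N)$ of each other modulo one. So integrating $|\Phi_{\mathbf n}-\mathbb E\Phi_{\mathbf n}|$ over any $a\le k-1$ of its variables gives $O(N^{-a})$, uniformly in the remaining variables.

Expand the fourth central moment, and join two of the four tuples if they share an index. A term vanishes if some tuple is isolated, so we may assume there are at most two connected components. In a component using $v$ indices, order the tuples so that each one after the first meets an earlier one, and integrate in reverse order. This gives $O(N^{1-v})$, and there are $O(N^v)$ choices of indices. The total is $O(N^{-4}N^2)$, which proves (17).

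**Step 2: resampling the exceptional indices.** Apply Proposition 9 with $K=8k$. For $n<T^2$, let $B_n$ be the whole space. Let $\zeta_n$ be independent uniform variables on $[0,1)$, independent of $\omega$, and put
$$V_n=\lambda X^n+\mathbf 1_{B_n}\zeta_n\qquad(n\le N).$$

Let $h\in\mathbb Z^N\setminus\{0\}$ have support $\Lambda$ of size at most $K$, and entries of modulus at most $N^2$. Integrating over the $\zeta_n$ gives
$$\mathbb E\,e(h\cdot V)=\mathbb E\Big[e\Big(\lambda\sum_nh_nX^n\Big)\prod_{n\in\Lambda}\mathbf 1_{B_n^c}\Big].$$
This is zero if $\min\Lambda<T^2$. Otherwise the product is $\mathcal K_{\max\Lambda}$-measurable, and Proposition 9(i) applies. In both cases
$$|\mathbb E\,e(h\cdot V)|\le2^{-\gamma T}.\tag{18}$$

By Poisson summation,
$$\sum_{l\in\mathbb Z^{k-1}}F(N(y+l))=N^{1-k}\sum_{a\in\mathbb Z^{k-1}}\hat F(a/N)\,e(-a\cdot y),$$
where $\hat F(\xi)=\int F(z)e(\xi\cdot z)\,dz$. Truncating at $\|a\|_\infty\le N^{3/2}$ causes a uniform error $O(N^{-A})$ for every $A$.

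So, up to a uniform error $O(N^{-2})$, the quantity $(R_{k,N}(F)-\int F)^4$ is a trigonometric polynomial in the $N$ points. Its coefficients have total modulus $N^{O(1)}$, and all its nonzero frequencies are covered by (18). Its expectation for $(V_n)$ therefore differs by $O(N^{-2})$ from its expectation for independent points. Hence (17) holds for $(V_n)$. Since $K=8k$, the same argument applies to correlations of order $2k$.

**Step 3: returning to $\lambda X^n$.** Fix $F_0\in C_c^\infty(\mathbb R^{2k-1})$ with $F_0\ge\mathbf 1_{[-1,1]^{2k-1}}$. By Markov's inequality and Proposition 9(ii), the following all hold with probability $1-O(N^{-3/2})$:

- $|R_{k,N}(F)-\int F|\le N^{-1/8}$ for the points $V_n$;
- $R_{2k,N}(F_0)=O(1)$ for the points $V_n$;
- $V_n=\lambda X^n$ for all but at most $T^2$ indices.

The second property implies that every arc of length $1/N$ contains $O(N^{1/(2k)})$ of the points $V_n$. By the third, the same is true of the points $\lambda X^n$. So the values of $R_{k,N}(F)$ for the two sequences differ by
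$$O\big(N^{-1}T^2N^{(k-1)/(2k)}\big)=o(N^{-1/8}).$$
Thus, for the sequence $(\lambda X^n)$,
$$\mathbb P\Big(\Big|R_{k,N}(F)-\int F\Big|>2N^{-1/8}\Big)\ll N^{-3/2}.$$
Borel–Cantelli gives almost sure convergence for this $F$. Since $R_{k,N}$ is a positive linear functional, convergence for a suitable countable family of test functions implies convergence for all of them. This completes the proof of Theorem 3. ∎

## 8. Limits of the hypotheses

**Positive dimension cannot be weakened to non-atomicity in Theorem 1.** Let $q_k=2^{5^k}$ and $\gamma=\sum_{k\ge1}1/q_k$. For $t$ uniform in $[0,1)$, put $\omega_i=\mathbf 1_{[1-\gamma,1)}(\{t+i\gamma\})$. The law of $x=\sum_{i\ge1}\omega_i2^{-i}$ is a Sturmian measure. It is non-atomic, $\times2$-invariant and ergodic.

The distance from $q_k\gamma$ to $\mathbb Z$ is at most $2q_k^{-4}$. So with probability at least $1-4/q_k$, we have $\omega_{i+q_k}=\omega_i$ for all $1\le i\le q_k^3$. Hence almost surely, for all large $k$, the point $x$ lies within $2^{-q_k^3}$ of a rational with denominator $2^{q_k}-1$.

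Put
$$a_n=2^n\prod_{q_k\le n}(2^{q_k}-1)^2\le2^{5n}.$$
The functions $f_n=a_nx^2$ satisfy (G) and (a) on compact subintervals of $(0,1]$. But for $q_k\le n\le q_k^2$, the number $f_n(x)$ is within $2^{1+5q_k^2-q_k^3}$ of an integer. So $(f_n(x))$ is almost surely not u.d.

**Affinity of the maps is needed in (a).** Take the maps $\sqrt{(x^2+2)/3}$ and $\sqrt{(x^2+4)/3}$ on $[1,\sqrt2]$, and let $f_n=3^nx^2$. Condition (G) and the inequality in (a) hold. But $x^2-1$ lies in the middle third Cantor set for every $x$ in the attractor, so $(f_n(x))$ is u.d. for no such $x$.
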